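\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{Hidden Long Range Order of Any Rank: Liquid Phases with Identical Distribution Functions}
\end{center}
\vskip 5mm

\begin{abstract}
Hidden long range order, a broken symmetry that shows only in higher order distribution functions, is proved to exist in equilibrium liquids and to be possible at arbitrarily high order. For every $s$ a mixture of $s+2$ species with radial pair potentials of finite range is constructed. It has two homogeneous isotropic phases whose distribution functions of up to $s$ particles coincide exactly. More generally, the symmetry under reflections and permutations of species can be broken to any prescribed subgroup, and a criterion is given for the order at which two phases differ. A one--component version with four--body forces is also obtained.
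\end{abstract}
\vskip 8mm

Two phases of a substance can usually be told apart by the simplest measurements. A liquid and its vapor have different densities, a crystal gives Bragg peaks, and a liquid with bond orientational order has an anisotropic pair distribution function. Ryzhov and Tareyeva \cite{RT} suggested one more possibility, which they called hidden long range order: the one-- and two--particle functions keep the full symmetry of the liquid, and only the higher functions lose it. They wrote down a linearized equation for the instability of the three--particle function, but did not establish such a phase for any interparticle potential. The idea was raised again in \cite{FRT} as a mechanism of liquid--liquid transitions that diffraction cannot identify.

The closest examples known to us are isotropic liquids that become chiral spontaneously. They have been found in experiment \cite{Dressel} and in simulations of a four--site molecular model \cite{Piaggi}, and their order is visible in the four--particle function. The rigorous results that we know for continuous systems concern transitions of the ordinary kind. The phases of Widom--Rowlinson and Potts fluids differ in their partial densities \cite{WR,Potts}, those of the liquid--vapor models \cite{LMP} differ in density, and the recent radial pair potentials of \cite{OAI} give a jump of the energy. Different structures with equal pair correlations are familiar in diffraction theory (see, e.g., \cite{BG}), but there they are prescribed by hand and are not coexisting phases of one Hamiltonian.

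In this paper we prove that hidden order exists for radial pair forces and can stay hidden up to any given order. We begin with the precise statement.

We consider point particles in $\mathbb R^d$, $d\geq2$, of $n$ species, which we call colors. All colors have the same activity $z$. Two particles at distance $r$ interact through $\Phi_=(r)$ if their colors agree and through $\Phi_{\neq}(r)$ if they do not. This is the continuum Potts model, with no assumption on the sign of $\Phi_{\neq}-\Phi_=$. In a Gibbs state $\mu$ the distribution function of $s$ particles $\xi=({\bf r}_1,c_1;\dots;{\bf r}_s,c_s)$ is
\begin{equation}
F_s(\xi)=z^se^{-\beta U(\xi)}\,\mu\left(e^{-\beta U(\xi|\,\cdot\,)}\right).
\label{Fs}
\end{equation}
Here $U(\xi)$ is their energy, $U(\xi|\,\cdot\,)$ is their interaction with the fluid, and $\beta=1/k_BT$. The function $F_s$ is the density of $s$--tuples. The conditional distribution functions of \cite{RT} are, up to normalization, the ratios $F_{s+1}/F_s$.

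The symmetry group $\cG$ of the model consists of all isometries combined with all permutations of colors. Its quotient by the proper motions is $G=\mathbb Z_2\times S_n$, where $\mathbb Z_2$ stands for reflection. By the \emph{type} of $\xi$ we mean the list $(c_1,\dots,c_s)$, supplemented for $s>d$ by the sign of $\det({\bf r}_2-{\bf r}_1,\dots,{\bf r}_{d+1}-{\bf r}_1)$. The group $G$ acts on types. Our main result is the following.

\medskip
{\it For every $d\geq2$, every $n$ and every subgroup $H\subset G$ there are step potentials $\Phi_=$, $\Phi_{\neq}$ with a hard core and a finite range such that, on a nonempty open set of $(\beta,z)$:

{\rm(A)} The translation invariant Gibbs states are exactly the mixtures of $q=|G|/|H|$ distinct states $\mu_i$, $i\in G/H$. Each $\mu_i$ is invariant under all translations and rotations, and in it the correlations of bounded local observables decay exponentially. For $g\in G$ one has $g\mu_i=\mu_{gi}$.

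{\rm(B)} If $g$ maps every $H$--orbit of $s$--particle types onto itself, then $\mu_H$ and $\mu_{gH}$ have the same $F_s$. For $s\geq3$ this condition is also necessary.}
\medskip

\noindent The condition in (B) is a form of Wielandt's $s$--closure of a permutation group \cite{Wielandt}.

For example, let $n\geq4$ and $H=\mathbb Z_2\times A_n$, where $A_n$ is the group of even permutations. There are two phases $\mu_\pm$. Any $n-2$ particles miss two colors, so on their type an odd permutation acts as some even one does. This fails for $n-1$ particles of different colors. Therefore
\begin{equation}
F_s^+=F_s^-\quad(s\leq n-2),\qquad F_{n-1}^+\neq F_{n-1}^-.
\label{An}
\end{equation}
For $H=\{({\rm sign}\,\pi,\pi):\pi\in S_n\}$ the broken symmetry is spatial as well. The two phases are mirror images, although every $F_s$ with $s\leq\max(n-2,d)$ is invariant under the whole group $\cG$. No choice of $H$ hides the order further, because for larger $s$ there is a type with trivial stabilizer.

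The mechanism is as follows. Narrow wells bind the particles into molecules, and the handedness and coloring of a molecule give it a label in $G/H$. Molecules carry mobile heads, each of which can form one sticky bond, as in the theories of associating fluids \cite{sticky}. A bond requires equal labels, but twists the partner by an essentially arbitrary symmetry preserving the label, so that it transmits nothing else. A weak repulsion between all particles cancels the attraction due to the bonds. What remains is a repulsion between different labels, that is, a perturbed Widom--Rowlinson fluid.

Let us first establish a geometric fact. A finite set is called generic if its coordinates are algebraically independent over $\mathbb Q$.

\medskip
{\it {\rm(C)} Let $X\subset\mathbb R^d$ be generic. If $Y\subset\mathbb R^d$ has at least $d+3$ points and all its distances occur in $X$, repetitions being allowed, then $Y$ is congruent to a subset of $X$.}
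\medskip

\noindent This is a variant of results of \cite{unlabeled}, where the Cayley--Menger determinant is used in the same way.

Let $f$ assign to each edge (pair of points) of $Y$ the unique edge of $X$ of the same length. The Cayley--Menger determinant of any $d+2$ points of $Y$ vanishes. As an integer polynomial in the distinct squared lengths that occur it is not identically zero, since it is nonzero when they all equal 1. So the image edges have algebraically dependent squared lengths. On the other hand, the squared lengths of a graph on $X$ are independent if its vertices can be ordered so that each has at most $d$ earlier neighbors, because the Jacobian is then block triangular and of full rank. Hence the image contains a subgraph with all degrees at least $d+1$. Such a graph has at least $(d+1)(d+2)/2$ edges, with equality only for the complete graph on $d+2$ vertices.

Thus $f$ maps each complete graph on $d+2$ vertices bijectively onto another. It follows that $f$ is injective and maps triangles, which are intersections of such graphs, to triangles. The edges at a point $y$ go to at least four pairwise adjacent edges, which must have a common end $f(y)$. If $f(y)=f(y')$ for $y\neq y'$, a triangle containing $y,y'$ would go to three edges with a common end, which is impossible. So the edge $yy'$ goes to $f(y)f(y')$, and (C) follows.

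By compactness (C) has an approximate form. If all distances of $Y$ are sufficiently close to distances of $X$, then $|Y|\leq|X|$ and $Y$ is as close as we wish to a congruent copy of a subset of $X$.

Now let us construct the potentials. We put $\beta=1$ for the moment. The parameters are chosen in the order
\[
\theta,\ \zeta,\ J,\ K,\ \eta,\ \eta',\ M,\ \ell,\ \delta,\ D,
\]
with $\theta,\eta,\eta',\ell,\delta$ sufficiently small and the others sufficiently large, each in terms of the preceding ones. We write
\[
R=1/5,\qquad \ve=1/K,\qquad \kappa=J/K,\qquad m=\max(n,d+3).
\]
Let $\cH\subset\cG$ be the preimage of $H$, and let $|g|$ be the distance by which $g\in\cG$ moves the origin. Integrals and volumes on $\cG$ refer to its Haar measure, which is both left and right invariant.

The skeleton of a molecule is a generic set $P$ of \emph{sites} in the ball $|{\bf r}|<\ve/10$. It is divided into \emph{parts} $P_\alpha$, $-K\leq\alpha\leq K$, of $m+1$ sites each. The part $P_0$ is the \emph{body} and the others are \emph{heads}. One site ${\bf p}_\alpha$ of each part is called its \emph{hand}. We take $\eta<\ve/100$ so that (C) applies to $P$ with tolerance $\eta$, and the intervals of half--width $2\eta$ about zero and about the distances of $P$ are disjoint.

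For $\alpha\neq0$ let $\Omega_\alpha$ be the set of isometries $t$ such that
\begin{equation}
\bigl|\,|t{\bf p}-{\bf p}'|-|{\bf p}-{\bf p}'|\,\bigr|<\eta'\qquad({\bf p}\in P_\alpha,\ {\bf p}'\in P_0).
\label{Omega}
\end{equation}
Each part affinely spans $\mathbb R^d$. So for small $\eta'$ these inequalities, even with $2\eta'$ on the right, force $t$ to be a proper motion that moves the points of the ball $|{\bf r}|\leq\ve$ by less than $\eta/4$. Let $\nu_\alpha$ be the uniform probability density on $\Omega_\alpha$, and put
\begin{equation}
\Gamma_\alpha(g,u)=\int\nu_\alpha(t)\,\nu_{-\alpha}(g^{-1}tu)\,dt,\qquad \alpha=1,\dots,K.
\end{equation}
This function is continuous, because translations act continuously on $L^2(\cG)$. It is a probability density in $u$. It vanishes unless $g$ and $u$ have the same image in $G$ and $\bigl||g|-|u|\bigr|<\eta$.

Choose $u_{\alpha1},\dots,u_{\alpha M}$ independently and uniformly in $\cU=\{u\in\cH:2\ve\leq|u|\leq R\}$. These will be the relative placements of two bonded heads. By the law of large numbers and equicontinuity, almost surely
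\begin{equation}
w^0_\alpha(g)=\frac{\kappa|\cU|}{M}\sum_{k=1}^M\Gamma_\alpha(g,u_{\alpha k})\ \longrightarrow\ \kappa\int_{\cU}\Gamma_\alpha(g,u)\,du
\label{w0}
\end{equation}
uniformly in $g$ as $M\to\infty$. The limit never exceeds $\kappa$, and it equals $\kappa$ for $g\in\cH$ with $3\ve\leq|g|\leq R-\ve$. We fix a sample for which the error is less than $\kappa\ve/4$.

We call $|{\bf p}_\alpha-u_{\alpha k}{\bf p}_{-\alpha}|$ the \emph{bond radii}, and
\begin{equation}
|u_{\alpha k}{\bf p}_{-\alpha}-u_{\alpha l}{\bf p}_{-\alpha}|,\qquad
|u_{\alpha k}^{-1}{\bf p}_{\alpha}-u_{\alpha l}^{-1}{\bf p}_{\alpha}|\qquad(k\neq l)
\label{barrier}
\end{equation}
the \emph{barrier radii}. We may assume that the distances
\begin{equation}
|{\bf p}-u_{\alpha k}{\bf p}'|\qquad({\bf p}\in P_\alpha,\ {\bf p}'\in P_{-\alpha})
\label{dist}
\end{equation}
differ from one another and from all barrier radii, since this holds almost surely. Indeed, if one of two expressions contains an element $u_{\alpha k}$ that the other does not, it suffices to vary the translation part of that element. Two expressions (\ref{dist}) with the same $u_{\alpha k}$ can agree for all translations only if $P_\alpha$ and $P_{-\alpha}$ have a distance in common, and they have none.

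Next we replace each site by a \emph{bead} of $m$ points lying within $\ell$ of it. Their coordinates are taken algebraically independent over the field generated by the entries of all $u_{\alpha k}$. In each part the hand bead $T_\alpha$ receives all $n$ colors. Each of the other $m$ beads has a single color, and all colors occur among them. This gives a colored set $A$ of $N=m|P|$ points, with parts $A_\alpha$.

For $r\leq\ve$ both potentials are $+\infty$, except in the following windows, where they equal $-D$:
\begin{itemize}
\item[(i)] a window of half--width $\delta$ about the distance between any two points of the same part of $A$;
\item[(ii)] a window about the distance between any two sites of different parts, of half--width $\eta'$ if one part is the body and $\eta$ otherwise.
\end{itemize}
A window is present only in $\Phi_=$ if the two colors concerned agree, and only in $\Phi_{\neq}$ if they differ. Windows (ii) that involve a hand are present in both.

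For $\ve<r\leq R+\ve$ both potentials equal $W/N^2$, where
\begin{equation}
W=2K\ln\bigl(1+(1+\ve)\kappa\bigr)>J,
\label{W}
\end{equation}
and for larger $r$ they vanish. The only exceptions for $r>\ve$ are the \emph{shells} of half--width $10\ell$ about the bond and barrier radii. There the potentials are $+\infty$, apart from
\begin{itemize}
\item[(iii)] windows of half--width $\delta$ about the $m^2$ distances between the colored sets $T_\alpha$ and $u_{\alpha k}T_{-\alpha}$, with the same color rule, where the potential is $W/N^2-D_{\alpha k}$.
\end{itemize}
The depths $D_{\alpha k}$ are fixed below.

Let us see what these potentials allow at short distances. The windows (i) and (ii) lie below $\ve/4$, so the relation ``the distance is at most $\ve$'' is transitive. It divides an allowed configuration into \emph{clusters}. In the same way the relation ``the distance is at most $\eta$'' divides a cluster into beads. By (C) applied to $P$ there are at most $|P|$ beads, and by (C) applied to $A$ each has at most $m$ particles. So a cluster has at most $N$ particles. We call it a \emph{molecule} if it has exactly $N$, and a \emph{defect} otherwise.

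In a molecule the beads correspond to the sites of $P$. The particles in the beads of $P_\alpha$ have all their distances in windows (i). By (C) they form a copy of $A_\alpha$, up to an error that vanishes with $\delta$, and each pair lies in its own window. The color rule forces the coloring of the molecule to be that of $A$, up to one permutation.

To each part we attach an element of $\cG$, its \emph{pose}, in a continuous and covariant way, so that $gA_\alpha$ has pose $g$. The Gram--Schmidt frame of its first $d+1$ particles can be used for this. The remaining coordinates form the \emph{shape}, and Lebesgue measure is the product of Haar measure and a measure on shapes. For a molecule $a$ let $g_a$ be the pose of the body and $g_at_{a\alpha}$ the poses of the heads. The position of $a$ is the image of the origin under $g_a$, and its \emph{label} is the coset $g_a\cH$, an element of $G/H$. The position of a defect is its center of mass.

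By the choice of $\eta'$, the conditions between two heads follow from the conditions between the heads and the body. Hence the heads of an isolated molecule are independent, given its body. For any shapes, the allowed set of $t_{a\alpha}$ lies between the sets $\Omega_\alpha^\mp$ defined by (\ref{Omega}) with $\eta'\mp3\ell$. With the shape measure normalized, the density of a head therefore lies between
\begin{equation}
1_{\Omega^-_\alpha}(t)/|\Omega_\alpha^+|\quad\mbox{and}\quad 1_{\Omega^+_\alpha}(t)/|\Omega_\alpha^-|.
\label{sand}
\end{equation}
Both functions tend to $\nu_\alpha$ in $L^2$ as $\ell\to0$.

Now let us consider two molecules $a$, $b$ at distance $r_{ab}=|g_a^{-1}g_b|$. Suppose that one distance between a bead of $a$ and a bead of $b$ falls in a window (iii) with indices $\alpha,k$. Then all $m^2$ distances between these beads lie in the same shell, so all of them must lie in its windows. Apply (C) to the generic set obtained from $A$ by moving $T_{-\alpha}$ to $u_{\alpha k}T_{-\alpha}$. It shows that the two beads are the hands $\alpha$ and $-\alpha$, and that the relative pose of the two heads tends to $u_{\alpha k}$ as $\delta\to0$. This includes the permutation of colors, since each hand contains all colors. We call such a contact a \emph{bond}.

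A head cannot have two bonds. The hands of its two partners would either be within $\ve$ of each other or be separated by a distance in one of the barrier shells (\ref{barrier}).

Let $V(a,b)\geq0$ be the interaction energy computed with all $D_{\alpha k}$ set to zero. We put $V=\infty$ if the molecules have particles within $\ve$ of each other. Then
\begin{equation}
e^{-U(a,b)}=e^{-V(a,b)}\prod_{\alpha=1}^K\bigl(1+B_\alpha(a,b)\bigr)\bigl(1+B_\alpha(b,a)\bigr).
\label{Boltz}
\end{equation}
Here $B_\alpha(a,b)=e^{m^2D_{\alpha k}}-1$ if head $\alpha$ of $a$ has a bond of index $k$ with head $-\alpha$ of $b$, and $B_\alpha(a,b)=0$ if there is no such bond. We fix $D_{\alpha k}$ so that the contribution of index $k$ to $B_\alpha$, averaged over the two shapes and integrated over the relative pose, is $\kappa|\cU|/M$.

Let $w_\alpha(a,b)$ be the mean of $B_\alpha(a,b)$ over the heads, the bodies being fixed. As $\delta\to0$ the contribution of index $k$ concentrates at $u_{\alpha k}$. Together with (\ref{sand}) this shows that $w_\alpha(a,b)$ is uniformly close to $w^0_\alpha(g_a^{-1}g_b)$ for small $\ell$ and $\delta$. So (\ref{w0}) gives
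\begin{equation}
\begin{array}{ll}
w_\alpha\leq(1+\ve/2)\kappa & \mbox{always},\\
w_\alpha\geq(1-\ve/2)\kappa & \mbox{for equal labels and }3\ve\leq r_{ab}\leq R-\ve,\\
w_\alpha=0 & \mbox{for different labels or }r_{ab}>R+\ve/2.
\end{array}
\label{w}
\end{equation}

The factors $B_\alpha$ are very large on very small sets, so we absorb them in a reference measure. The grand canonical ensemble is a Poisson gas of clusters, weighted by the Boltzmann factors between clusters. Put $z=z_0e^{-D(N-1)/2}$. A cluster of $j$ particles then has the intensity
\begin{equation}
z_0^j\,e^{-Dj(N-j)/2}
\end{equation}
with respect to Lebesgue measure. We choose $z_0$ so that the Poisson density of molecules of each label is $\zeta$. The density of defects tends to zero as $D\to\infty$. Because of the hard core, the interaction of one cluster with any allowed set of others is at least $-C_0$, with $C_0$ independent of $D$.

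Expand the product in (\ref{Boltz}) and call each chosen factor $B_\alpha$ a \emph{link} between two heads. Terms with two links at one head vanish. The reference measure, with mean $\langle\cdot\rangle_0$, is defined in three steps.
\begin{enumerate}
\item Bodies and defects are Poisson distributed, the intensity of defects being multiplied by $e^{C_0}$.
\item Each possible link is present independently, with probability $w_\alpha/(1+w_\alpha)$.
\item If a link shares no head with another link, its two heads are drawn from their original joint law multiplied by $B_\alpha/w_\alpha$. All other heads are drawn from their original law. These choices are independent.
\end{enumerate}
This measure is invariant under $\cG$.

Divide space into unit cells centered at $x\in\mathbb Z^d$, and let $\Delta_L(x)$ be the cube of $(2L+1)^d$ cells centered at $x$. Up to a constant, the density of the true weight with respect to the reference measure is $\prod_x\Psi_x$, where
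\begin{eqnarray}
\Psi_x&=&\prod_{{\rm molecules}\ a\ {\rm in}\ x}\Bigl[\chi_a\prod_{{\rm molecules}\ b\neq a}\varphi(a,b)^{1/2}\Bigr]\prod_{{\rm defects}\ a\ {\rm in}\ x}\psi_a,\\
\varphi(a,b)&=&e^{-V(a,b)}\prod_{\alpha=1}^K\bigl(1+w_\alpha(a,b)\bigr)\bigl(1+w_\alpha(b,a)\bigr).
\end{eqnarray}
Here $\chi_a$ is the indicator that no head of $a$ has two links. The factor $\psi_a$ is $e^{-C_0}$ times the Boltzmann factor of the defect $a$, its interactions with other defects being counted with weight $1/2$. We set $\psi_a=0$ if $a$ and the clusters within its range do not form an allowed configuration of distinct clusters.

If some $w_\alpha(a,b)$ is nonzero, then $V(a,b)\geq W$. Hence (\ref{W}) and (\ref{w}) give $\varphi\leq1$ and $0\leq\Psi_x\leq1$. Moreover,
\begin{equation}
\Psi_x\leq e^{-J/2}
\label{clash}
\end{equation}
if a molecule in $x$ is within $R$ of a molecule with a different label. Clusters interact up to distance $2R+2\ve$, and a head depends on the links up to two steps away. Since $4R+4\ve<1$, the factor $\Psi_x$ depends only on the random choices made for clusters, and pairs of clusters, in $\Delta_1(x)$.

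Let us show that $\Psi_x$ is close to 1 where only one label is present. Divide each cell into $n_0$ equal cubic subcells of diameter less than $R/2$, and put $\lambda=\zeta/n_0$. A subcell is \emph{$i$--pure} if it contains between $\lambda/2$ and $2\lambda$ molecules, all of label $i$. It is \emph{mixed} if it contains two different labels, and \emph{atypical} if it is neither pure nor mixed. Put $\sigma_x=i$ if all subcells of $x$ are $i$--pure, and $\sigma_x=0$ if there is no such $i$. Let $p$ be the reference probability of $\sigma_x=i$.

A Poisson variable of mean $\lambda$ lies in $[\lambda/2,2\lambda]$ with a probability $1-\epsilon_\lambda$ that tends to 1 as $\lambda\to\infty$. A subcell is $i$--pure with probability $e^{-(q-1)\lambda}(1-\epsilon_\lambda)$ and atypical with probability at most $qe^{-(q-1)\lambda}\epsilon_\lambda$. We take $\zeta\geq1$, and then $J$, so large that
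\begin{equation}
\frac{q\epsilon_\lambda}{1-\epsilon_\lambda}<\theta,\qquad p>e^{-q\zeta},\qquad e^{-J/2}<\theta p.
\label{choice}
\end{equation}
We claim that the remaining parameters can be chosen so that
\begin{equation}
\bigl\langle1-\Psi_x\,\big|\,\sigma=i\ {\rm on}\ \Delta_1(x)\bigr\rangle_0<\theta.
\label{small}
\end{equation}

The condition in (\ref{small}) has the fixed probability $p^{3^d}$ and bounds the number of molecules by $2\cdot3^d\zeta$. There are five contributions to $1-\Psi_x$.

First, a head may have two links. This has probability $O(K\kappa^2)=O(1/K)$.

Second, a pair may have $r_{ab}<3\ve$ or $R-\ve<r_{ab}<R+2\ve$. This also has probability $O(1/K)$.

Third, a distance between particles of $a$ and $b$ may lie in a shell without belonging to two linked hands. Consider the two parts that contain these particles. If they are joined by a link as in step 3, the event is impossible for small $\ell$, by the condition on (\ref{dist}). Otherwise their poses relative to the bodies have a joint density that is bounded uniformly in $\ell$ and $\delta$, given all bodies (for a body the relative pose is simply the identity). Indeed, a given link is present with probability at most $w_\alpha$. By (\ref{sand}) and the choice of $D_{\alpha k}$, the pose of each of its heads then has a density at most ${\rm const}/w_\alpha$. Different links are independent, and the number of possible links is bounded. Integration over the position of $b$ now gives a probability $O(\ell)$, with a constant depending only on the earlier parameters.

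Fourth, the cell may contain a defect. This has a vanishing probability as $D\to\infty$.

Finally, outside these four events each pair has either $\varphi=1$, or $V=W$ and
\[
\varphi\geq\left(\frac{1+(1-\ve)\kappa}{1+(1+\ve)\kappa}\right)^{2K}\geq1-\frac{4J}{K}.
\]
This proves (\ref{small}).

We now construct the phases by the Pirogov--Sinai method \cite{PS}, in the form given in \cite[Ch.~7]{FV}. Cells are regarded as adjacent if they touch. A cell $x$ is \emph{correct} if $\sigma$ is constant and nonzero on $\Delta_1(x)$. For a finite $\Lambda\subset\mathbb Z^d$ with connected complement let $\Lambda^\circ=\{x:\Delta_2(x)\subset\Lambda\}$, and let $I_\Lambda$ be the indicator that all cells outside $\Lambda^\circ$ are correct. Define
\begin{equation}
Z_i(\Lambda;h)=p^{-|\Lambda|}\Bigl\langle I_\Lambda\prod_{x\in\Lambda^\circ}\Psi_x\prod_{x:\,\Delta_{L+1}(x)\subset\Lambda}(1+h_x)\,\Big|\,\sigma=i\ {\rm outside}\ \Lambda\Bigr\rangle_0.
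\label{Z}
\end{equation}
The complex \emph{insertions} $h_x$ serve to generate mean values. We require that $h_x$ depends only on the choices made in $\Delta_L(x)$, for some $L\geq1$, and that $|h_x|\leq\theta^{(2L+1)^d}$. The positive weight in (\ref{Z}) at $h=0$ defines a probability measure $\mu_{i,\Lambda}$.

At each correct cell write $\Psi_x=1+(\Psi_x-1)$, and expand these factors and all the factors $1+h_x$. In each term mark the incorrect cells, the cells where $\Psi_x-1$ is chosen, and the cube $\Delta_{L-1}(x)$ for each chosen $h_x$. A \emph{contour} $\gamma$ is a connected component $\bar\gamma$ of the union of the cubes $\Delta_1(y)$ over marked $y$, together with the values of $\sigma$ and the choices of factors in it. The boundary layer of each component of the complement of $\bar\gamma$ is connected \cite{FV} and consists of correct cells, so it carries one label.

Factors belonging to different contours depend on disjoint sets of cells, and each cell outside the contours has probability $p$. Therefore (\ref{Z}) is a sum, over families of non--touching contours with matching labels, of products of weights $\omega(\gamma)$. The weight is $p^{-|\bar\gamma|}$ times the reference mean of the factors belonging to $\gamma$, including the indicator of its values of $\sigma$.

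To estimate $\omega$ we fix the state of every subcell of $\bar\gamma$. Call a cell \emph{faulty} if it contains an atypical subcell, a mixed subcell, or a pure subcell touching a pure subcell of another label. A faulty cell is incorrect, so its factor $\Psi_x$ is present. By (\ref{clash}) and (\ref{choice}) it contributes at most $\theta$, when its probability is divided by $p$. Other cells contribute at most 1. Every incorrect cell $x$ has a faulty cell in $\Delta_1(x)$.

Among the cells where $\Psi_x-1$ is chosen, at least a fraction $3^{-d}$ have disjoint cubes $\Delta_1(x)$. Each of these gives a further factor $\theta$, by (\ref{small}) and independence. Each chosen insertion gives $\theta$ for every cell of its cube $\Delta_L(x)$. In all we have at least $9^{-d}|\bar\gamma|$ factors $\theta$. There are at most $4(q+2)^{n_0}$ choices per cell, and so for every support $S$
\begin{equation}
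\sum_{\gamma:\,\bar\gamma=S}|\omega(\gamma)|\leq e^{-\tau|S|},\qquad e^{-\tau}=4(q+2)^{n_0}\,\theta^{\,9^{-d}}.
\label{Peierls}
\end{equation}
By the choice of $\theta$ the constant $\tau$ is as large as we wish.

Repeated summation over the interiors of the external contours turns $Z_i$ into the partition function of non--touching contours of exterior label $i$, with no matching condition and with the weights
\begin{equation}
\tilde\omega(\gamma)=\omega(\gamma)\prod_{\Lambda'}\frac{Z_{j(\Lambda')}(\Lambda';h)}{Z_i(\Lambda';h)}.
\label{tilde}
\end{equation}
Here $\Lambda'$ runs over the finite components of the complement of $\bar\gamma$, and $j(\Lambda')$ is the label of $\Lambda'$.

We use the following form of the convergence theorem for such a gas \cite{KP,FV}. Let $\tau$ be large, and let the moduli of the weights with any given support $S$ add up to at most $e^{-\tau|S|/2}$. Then the partition function is nonzero, and its logarithm is an absolutely convergent sum over connected families of contours. The families that cover a given cell and have total size at least $l\geq1$ contribute at most $e^{-\tau l/4}$. In particular, for translation invariant weights the logarithm differs from a constant times $|\Lambda|$ by at most $|\partial\Lambda|$, the number of outside cells touching $\Lambda$.

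Represent $G$ by the permutations of colors and the reflection of the first coordinate. Suppose first that the $h_x$ are translates of one $G$--invariant function, possibly zero. We show by induction on the volume enclosed by $\gamma$ that
\begin{equation}
|\tilde\omega(\gamma)|\leq|\omega(\gamma)|\,e^{2\cdot3^d|\bar\gamma|}.
\label{stable}
\end{equation}
Keep only the contours that enclose a smaller volume than $\gamma$. This does not change any partition function in (\ref{tilde}), and the convergence theorem applies to the $q$ truncated gases. The group $G$ preserves the cells and subcells and permutes these gases transitively. So their free energies per cell are equal, and each ratio in (\ref{tilde}) has modulus at most $e^{2|\partial\Lambda'|}$. Since $\sum|\partial\Lambda'|\leq3^d|\bar\gamma|$, we obtain (\ref{stable}).

Suppose next that at most two insertions $h_x$, $h_y$ are nonzero. The ratio $Z_j(\Lambda';h)/Z_j(\Lambda';0)$ is the mean of at most two factors $1+h$ in a probability measure, so it is close to 1. Hence (\ref{stable}) holds with an extra constant factor, and the expansion again converges. Only families that cover or enclose $x$ depend on $h_x$. It follows that $\mu_{i,\Lambda}(1+h_x)$ converges as cubes $\Lambda$ increase to $\mathbb Z^d$. The error is exponentially small in the distance from $x$ to the boundary, uniformly in $h_x$.

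Every bounded local observable is a multiple of an insertion, so we obtain a limit state $\mu_i$. It is invariant under $\mathbb Z^d$, and $g\mu_i=\mu_{gi}$. The quantity
\[
\ln\frac{\mu_i\bigl((1+h_x)(1+h_y)\bigr)}{\mu_i(1+h_x)\,\mu_i(1+h_y)}
\]
is a sum over families that cover or enclose both cells. Their size is at least a constant times $|x-y|$. This proves the exponential decay of correlations, and with it ergodicity.

The same argument applies to the factor $1+1_{\{\sigma_x\neq i\}}$, which we do not expand. It changes $\tilde\omega(\gamma)$ by at most a factor 2, and only if $\gamma$ covers or encloses $x$. Thus
\begin{equation}
\mu_i(\sigma_x\neq i)\leq e^{-\tau/5}.
\label{major}
\end{equation}
Since $\sigma_x$ is determined by the positions and colors of the particles, the $q$ states are distinct.

They are Gibbs states of the original fluid. To see this, take a box well inside $\Lambda$, and fix the clusters outside it and the links between them. By construction the remaining variables have the true weight, and summation over their links restores (\ref{Boltz}). So the particles obey the Dobrushin--Lanford--Ruelle equations away from the boundary of $\Lambda$, and these equations pass to the limit.

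Let us now show that there are no other homogeneous phases and that the division into cells leaves no trace. We use symmetric observables, an idea due to Gallavotti and Miracle-Sol\'e \cite{GM}. Let $f$ be a bounded local $G$--invariant function of the particles, with translates $f_x$. Take $h_x=e^{vf_x}-1$ with small complex $v$. By (\ref{stable}) the limit
\begin{equation}
\Theta(v)=\lim_\Lambda\frac1{|\Lambda|}\ln\mu_{i,\Lambda}\Bigl(\exp\bigl(v\sum_xf_x\bigr)\Bigr)
\end{equation}
exists and is analytic near $v=0$.

For a hard--core potential of finite range that is bounded below, a change of the boundary condition changes the logarithm of a partition function by $O(|\partial\Lambda|)$. So for real $v$ we get the same limit if $\mu_{i,\Lambda}$ is replaced by any $\mathbb Z^d$--invariant Gibbs state $\mu$. Jensen's inequality gives $v\mu(f)\leq\Theta(v)$ for both signs of $v$, and hence $\mu(f)=\Theta'(0)$. All such states thus agree on $G$--invariant observables, which means that
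\begin{equation}
\frac1{|G|}\sum_{g\in G}g\mu=\frac1q\sum_i\mu_i.
\end{equation}
In particular $\mu$ is dominated by a multiple of $\sum_i\mu_i$. As the $\mu_i$ are ergodic, $\mu$ is a mixture of them.

An arbitrary translation maps $\mu_i$ to a $\mathbb Z^d$--ergodic Gibbs state, so it permutes the $q$ states. Every translation is the $q!$--th power of another, and therefore this permutation is trivial. The $\mu_i$ are thus exactly the extreme translation invariant Gibbs states. Rotations then permute them too, and act trivially for the same reason. This proves (A).

We turn to (B). Let $g$ preserve the $H$--orbits of types, let $\hat g\in\cG$ represent it, and let $\xi$ be an $s$--tuple in general position. Some element of $H$ acts on the type of $\xi$ as $g^{-1}$ does. It has a representative $\hat h\in\cH$ with $\hat h\xi=\hat g^{-1}\xi$. For $s>d$ we take the same isometry as in $\hat g^{-1}$. For $s\leq d$ we combine that isometry, if necessary, with the reflection in a hyperplane containing the $s$ points. The expression (\ref{Fs}) is covariant and $\mu_H$ is invariant under $\cH$, so
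\begin{equation}
F_s^{gH}(\xi)=F_s^H(\hat g^{-1}\xi)=F_s^H(\hat h\xi)=F_s^H(\xi).
\label{equal}
\end{equation}

For the converse we need to know that few particles belong to defects or to molecules of a minority label. Let $Y_x\geq0$ be a function of the numbers of molecules and defects in the cell $x$, with $\langle e^{Y_x}\rangle_0\leq2$. Since $\Psi_x\leq1$ and $Z_i(\Lambda;0)\geq e^{-|\Lambda|}$, Jensen's inequality gives
\[
\mu_{i,\Lambda}\Bigl(\sum_{x\in\Lambda}Y_x\Bigr)\leq\ln\frac{2^{|\Lambda|}}{p^{|\Lambda|}Z_i(\Lambda;0)}\leq(q\zeta+2)|\Lambda|.
\]
Truncating $Y_x$ and passing to the limit, we get $\mu_i(Y_x)\leq q\zeta+2$.

Let $N_x$ be the number of molecules in $x$. By the Poisson generating function, $Y_x=vN_x1_{\{N_x>qe^{2v}\zeta\}}$ is admissible for every $v\geq1$. Together with (\ref{major}) this bounds the density of molecules with labels other than $i$ by
\[
qe^{2v}\zeta e^{-\tau/5}+(q\zeta+2)/v.
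\]
This is less than $\zeta/(10|G|)$ if $v$, and then $\tau$, are large in terms of $|G|$. As $D\to\infty$, an arbitrarily large multiple of the number of defects becomes admissible. So we can make the density of defects less than $\zeta/(10|G|N^m)$. The density $\rho$ of molecules with label $i$ is at least $\zeta/3$, by (\ref{major}).

Now let $3\leq s\leq m$, and suppose that $g$ moves a type $\mathsf t$ out of its $H$--orbit. The body contains at least $m$ points of each color, so we can choose $s$ of its points with the colors of $\mathsf t$. We may assume that their type is $\mathsf t$, because the reflection commutes with all of $G$. Consider the density of $s$--tuples whose distances lie in the windows of these $s$ points, pair by pair, and whose type belongs to $H\mathsf t$. This density is an integral of $F_s$.

Such a tuple lies in one cluster. Each molecule contains exactly one tuple with these distances, since $s\geq3$ and each window (i) identifies its pair. The type of this tuple is $g'\mathsf t$, where $g'\in G$ is the image of the pose. In $\mu_H$ the density in question is therefore at least $\rho$. In $\mu_{gH}$ the $|H|$ values $g'\in gH$ have equal densities by symmetry, and the value $g'=g$ is not counted. There the density is at most
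\[
\rho\left(1-\frac1{|H|}\right)+\frac{\zeta}{5|G|}<\rho.
\]
So the two functions $F_s$ differ.

For $s>m$, equality of $F_s$ implies equality of $F_m$, as we see by sending $s-m$ particles to infinity separately and summing over their colors. Some $m$--particle type has trivial stabilizer, so this forces $g\in H$. This proves (B).

We have worked at $\beta=1$ and one value of $z$. The quantities $\zeta$, $\beta W$, $w_\alpha$ and the intensity of defects are continuous in $(\beta,z)$, uniformly in the positions and shapes, and the bounds imposed on them leave a margin. Hence the proof holds for the same potentials in a neighborhood of this point, and the main result is established.

Let us compare it with the picture of \cite{RT}. At small activity the Gibbs state is unique \cite{Ruelle}, so in the example (\ref{An}) there is a phase transition. Beyond it the two liquids have the same partial densities, energy and partial structure factors. In the symmetric state $(\mu_++\mu_-)/2$ all functions up to $F_{n-2}$ are those of an isotropic liquid with exponentially decaying correlations. However, if two groups $\xi$, $\xi'$ of $s=n-1$ particles are moved apart by a vector ${\bf y}$, then (A) gives
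\begin{equation}
\lim_{|{\bf y}|\to\infty}F_{2s}(\xi,\xi'+{\bf y})-F_s(\xi)F_s(\xi')=\tfrac14\,(F_s^+-F_s^-)(\xi)\,(F_s^+-F_s^-)(\xi'),
\end{equation}
which is not identically zero. The arrangement of one group thus affects that of an infinitely distant one. This is a ``conditional'' long range order of the kind proposed in \cite{RT}.

With one species, the argument (\ref{equal}) stops at $s=d$. One can go further for identical particles if forces of up to four bodies are allowed:

\medskip
{\it For every $s$ and $d\geq2$ there is a one--component fluid, with a finite range interaction of at most four bodies that is invariant under all isometries, which has two distinct homogeneous isotropic Gibbs states with exponentially decaying correlations. They are mirror images of each other, but their functions $F_1,\dots,F_s$ coincide and are mirror symmetric.}
\medskip

\noindent Take the mixture with $n=s+2$ and $H=\{({\rm sign}\,\pi,\pi)\}$, and let $r_0$ be its smallest allowed distance. We encode a colored particle as a dimer. Choose $n$ disjoint intervals $I_c\subset(r_0/20,r_0/10)$. The pair potential is $+\infty$ for $r<r_0/2$, except for a well on each $I_c$, and zero beyond. A pair with distance in $I_c$ is a dimer of color $c$. A three--body hard core keeps every other particle at least $3r_0/4$ from the midpoint of a dimer. The four--body potential of two dimers is $\Phi_=$ or $\Phi_{\neq}$ of the distance between their midpoints.

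Between two dimers the two-- and three--body exclusions follow from the four--body one. The system is therefore exactly our mixture, with an independent direction and length attached to each dimer, together with colorless monomers that have only a hard core. The depths of the wells can be chosen so that each color has activity $z$ while the monomer activity is arbitrarily small. Monomers are then one more kind of defect, with $\psi_a$ the indicator of their hard core, and the proofs of (A) and (\ref{equal}) are unchanged. A distribution function of at most $s$ identical particles is a sum of integrals of distribution functions of at most $s$ dimers and monomers. These agree in the two phases, which proves the statement.

It should be emphasized that the potentials are designed for the purpose and have many narrow wells. Our results say nothing about the Lennard--Jones liquid or about the glassy freezing of cluster axes also discussed in \cite{RT}, and they do not determine the order of the transition. They do show that, even for radial pair forces of finite range, no fixed number of distribution functions is enough to decide whether a liquid mixture has long range order.

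\end{document}
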